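\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{question}{Question}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}

\title{The sharp exponent in the $L^1$ ergodic theorem for random sequences with limited independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Select each positive integer $n$ with probability $n^{-\alpha}$, where $0<\alpha<1$. We show that independence of some finite order forces the selected sequence to be almost surely universally $L^1$-good if and only if $\alpha<1/2$. For $\alpha\ge 1/2$ and every $k$ we construct $k$-wise independent selections which are almost surely universally $L^1$-bad. For $\alpha>1/2$ and all large $k$, the exact integrability condition for almost everywhere convergence under $k$-wise independence is $L\log L$.
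\end{abstract}

\section{Introduction}

Fix $0<\alpha<1$ and put $\sigma_n=n^{-\alpha}$. Random variables $X_n\in\{0,1\}$ with $\PP(X_n=1)=\sigma_n$ will be called \emph{selectors}. They define a random set $S=\{n:X_n=1\}=\{s_1<s_2<\cdots\}$. In \cite{Bo} Bourgain proved that for independent selectors, almost surely, the averages
\begin{equation}\label{avg}
\frac1m\sum_{l=1}^{m}f(T^{s_l}x)
\end{equation}
converge almost everywhere in every dynamical system and for every $f\in L^p$, $p>1$. A sequence with this property for a class of functions is called \emph{universally good} for that class. It is \emph{universally $L^1$-bad} if every aperiodic system carries an integrable function for which convergence fails on a set of positive measure.

The case $p=1$ is harder. LaVictoire \cite{LV} proved that $S$ is almost surely universally $L^1$-good when $\alpha<1/2$, that is, when $s_m$ grows more slowly than $m^2$. The squares themselves are universally $L^1$-bad \cite{BM}, but quadratic growth is no obstacle by itself: Christ \cite{Ch} found universally $L^1$-good sequences growing like any integer power. Recently Burstein, Catani and Krause \cite{BCK} extended LaVictoire's theorem to $\alpha=1/2$, and they expect their method to reach $\alpha<2/3$.

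For these densities, the arguments of \cite{Bo} and \cite{LV} use randomness only to bound exponential sums and autocorrelations of $S$. Such bounds follow from moments of a fixed order. They therefore hold as soon as the selectors are \emph{$k$-wise independent} for a large $k$, which means that any $k$ of them are independent. The argument of \cite{BCK} rests instead on an estimate which is uniform over a very large family of test sets. This raises the question whether the exponent $1/2$ marks a real change in the problem.

\begin{question}\label{q}
For which $\alpha$ is there a $k$ such that all $k$-wise independent selectors give, almost surely, a universally $L^1$-good sequence? For the other values of $\alpha$, how much integrability is needed?
\end{question}

We prove that the answer to the first part is exactly $\alpha<1/2$. Thus LaVictoire's range is the largest one that can be deduced from joint moments of bounded order, and the theorem of \cite{BCK} is false under $k$-wise independence for every $k$. For $\alpha>1/2$ the answer to the second part is $L\log L$. We do not determine the best integrability condition at $\alpha=1/2$, and our results do not decide the $L^1$ problem for fully independent selectors with $\alpha>1/2$.

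The counterexample is obtained by hiding a rotation of a torus in $S$. On each of $r$ consecutive dyadic intervals we favour those $n$ for which the orbit of the rotation visits a set of measure $1/r$, and these $r$ sets partition the torus. This makes the weak $(1,1)$ constant at least a multiple of $r$. If $\alpha\ge1/2$ and the dimension of the torus is large compared with $k$, then the rotation has little effect on correlations of order at most $k$, and this effect can be cancelled exactly.

Throughout, a dynamical system $(\Omega,\Sigma,\mu,T)$ is an invertible measure preserving transformation of a standard probability space. The words ``almost surely'' refer to the selectors and ``almost everywhere'' to $\mu$. We write $e(t)=e^{2\pi it}$ and $\T=\R/\Z$.

Section \ref{main} contains the two theorems and derives them from Lemmas \ref{block}, \ref{llogl} and \ref{weak}. The main work is Lemma \ref{block}, which constructs selectors on one finite interval. In Section \ref{planted} we define a preliminary random set and estimate its correlations. In Section \ref{poly} we show how to turn a distribution with small correlations into a $k$-wise independent one. Sections \ref{part1} and \ref{part2} complete the proof of Lemma \ref{block}. Lemmas \ref{llogl} and \ref{weak}, which adapt known arguments to limited independence, are proved in Section \ref{positive}.

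\section{Main Results}\label{main}

Put
$$W_N=\sum_{n=1}^N\sigma_n,\qquad A_Nf(x)=\frac1{W_N}\sum_{n=1}^NX_nf(T^nx),\qquad A^*f=\sup_{N\ge1}|A_Nf|.$$
Note that $N^{1-\alpha}\le W_N\le N^{1-\alpha}/(1-\alpha)$. By the strong law for pairwise independent events, $\#(S\cap[1,N])/W_N\to1$ almost surely whenever $k\ge2$. Hence we may study $A_Nf$ in place of \eqref{avg}.

\begin{theorem}\label{bad}
Let $k\ge2$.

{\rm(a)} If $1/2\le\alpha<1$, then there are $k$-wise independent selectors for which the following holds almost surely. In every aperiodic dynamical system there is a nonnegative $f\in L^1(\mu)$ with
\begin{equation}\label{div}
\limsup_{N\to\infty}A_Nf(x)=\infty\quad\text{for almost every }x.
\end{equation}
One can also require that for every $k'$ some tail $(X_n)_{n\ge n(k')}$ is $k'$-wise independent.

{\rm(b)} If $1/2<\alpha<1$, or if $k=2$ and $0<\alpha<1$, then there are $k$-wise independent selectors for which the following holds almost surely. Let $\Phi:[0,\infty)\to[0,\infty)$ be any nondecreasing function with $\Phi(0)=0$ and $\Phi(t)=o(t\log t)$ as $t\to\infty$. Then in every aperiodic dynamical system \eqref{div} holds for a nonnegative $f\in L^1(\mu)$ with $\int\Phi(f)\,d\mu<\infty$.
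\end{theorem}

The next theorem shows that neither the exponent $1/2$ nor the function $t\log t$ can be improved when $k$ is large.

\begin{theorem}\label{good}
For every $0<\alpha<1$ there is a $k$ such that for any $k$-wise independent selectors, almost surely, $S$ is universally good for $L\log L$ and, if $\alpha<1/2$, universally $L^1$-good.
\end{theorem}

Theorem \ref{bad} rests on the following finite construction.

\begin{lemma}\label{block}
Suppose $k\ge2$, and either $\alpha\ge1/2$ or $k=2$. Put $D=2^k$. There is a constant $C=C(k,\alpha)\ge1$ with the following property. Let $r\ge2$ be an integer, let $Q$ be a positive multiple of $r$, and set
\begin{equation}\label{param}
q=Q^D,\qquad L=\lceil q^{1/(1-\alpha)}\rceil,\qquad M=2^rL,\qquad J=(L,M]\cap\Z.
\end{equation}
Assume that $r\le L^\alpha$. Put $\Delta=8^{kr}q/\sqrt L$ if $k\ge3$, and $\Delta=0$ if $k=2$. Then there are $k$-wise independent selectors $(X_n)_{n\in J}$ and a family $\cB$ of subsets of $J$ such that
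\begin{equation}\label{success}
\PP(S\cap J\in\cB)\ge\frac1{C(1+\Delta)}.
\end{equation}
Whenever $S\cap J\in\cB$, every aperiodic dynamical system contains a measurable set $E$ with
\begin{equation}\label{large}
\mu(E)\le\frac Cq,\qquad \mu\Big\{x:A^*\one_E(x)\ge\frac r{Cq}\Big\}\ge1-\frac Cr.
\end{equation}
\end{lemma}

We call $J$ a \emph{block}, and we say that it is \emph{successful} if $S\cap J\in\cB$. For Theorem \ref{good} we need a convergence statement and a maximal inequality.

\begin{lemma}\label{llogl}
For every $\varepsilon>0$ there is a $k=k(\alpha,\varepsilon)$ such that for any $k$-wise independent selectors, almost surely,
\begin{equation}\label{fourier}
\sup_{t\in\T}\Big|\sum_{n=1}^N(X_n-\sigma_n)e(nt)\Big|=O\big(W_N^{1/2+\varepsilon}\big).
\end{equation}
If \eqref{fourier} holds with $\varepsilon=1/4$, then $S$ is universally good for $L\log L$.
\end{lemma}

\begin{lemma}\label{weak}
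If $\alpha<1/2$, then there is a $k=k(\alpha)$ such that for any $k$-wise independent selectors, almost surely, there is a constant $C$ with
$$\mu\{x:A^*f(x)>\lambda\}\le C\|f\|_1/\lambda$$
for all dynamical systems, all $f\in L^1(\mu)$ and all $\lambda>0$.
\end{lemma}

Theorem \ref{bad}(b) and Lemma \ref{llogl} also have a deterministic consequence. For every $c>2$ and $\varepsilon>0$ there is a sequence $s_m\asymp m^c$ which satisfies \eqref{fourier} with $\alpha=1-1/c$, and for which $L\log L$ is optimal in the sense of Theorem \ref{bad}(b). So the square root cancellation used in \cite{Ch} cannot be weakened by any power.

\begin{proof}[Proof of Theorem \ref{bad}]
In both parts we use a sequence of disjoint blocks. The families of selectors on different blocks, and the individual selectors outside the blocks, are taken to be mutually independent.

(a) For each $m\ge k$ we use Lemma \ref{block} with $m$ in place of $k$. Let $C_m$ be its constant and take $r=r_m=\lceil m2^mC_m^2\rceil$. Since $\alpha\ge1/2$, we have $L\ge q^2$. Thus $r\le q\le L^\alpha$ and $\Delta\le8^{mr_m}$, so the probability of success has a positive lower bound which does not depend on $Q$. Choose finitely many values of $Q$, so many that with probability at least $1-2^{-m}$ one of the corresponding blocks is successful. Let them grow so quickly that these blocks are disjoint and lie to the right of those used for smaller $m$. The resulting selectors have the required independence properties.

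By the Borel--Cantelli lemma, almost surely there is a successful block for every large $m$. Fix such an outcome and an aperiodic system. With $E$ from \eqref{large}, put $f_m=mC_m(q/r_m)\one_E$. Then $\|f_m\|_1\le2^{-m}$, and $A^*f_m\ge m$ outside a set of measure at most $2^{-m}$. Hence $f=\sum f_m$ is integrable and $A^*f=\infty$ almost everywhere. Each $A_Nf$ is finite almost everywhere, so \eqref{div} follows.

(b) Now $k$ is fixed and we take $Q=r2^{br}$ with a fixed integer $b$. If $k=2$, let $b=1$. Otherwise $\sqrt L\ge q^{1+\gamma}$ with $\gamma=(2\alpha-1)/(2-2\alpha)>0$, and we take $b\ge3k/\gamma$. In both cases, for large $r$,
$$r\le L^\alpha,\qquad \Delta\le1,\qquad \log q=O(r).$$
Let $r$ run through a sequence for which the blocks are disjoint. Each is successful with probability at least $1/(2C)$, so almost surely infinitely many are successful.

Fix such an outcome, an aperiodic system and $\Phi$. Replacing $\Phi(t)$ by $\Phi(t)+t$, we may assume $\Phi(t)\ge t$. For fixed $m$ and a successful block, put $t=mCq/r$. Then
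$$\int\Phi(t\one_E)\,d\mu\le\frac Cq\,\Phi(t)=\frac{mC^2\log t}{r}\cdot\frac{\Phi(t)}{t\log t}.$$
This tends to zero as $r\to\infty$, because $t\to\infty$ and $\log t=O(r)$. We can therefore choose a successful block for which $f_m=t\one_E$ satisfies
$$\int\Phi(f_m)\,d\mu\le2^{-m},\qquad\mu\{f_m\ne0\}\le2^{-m},\qquad\mu\{A^*f_m<m\}\le2^{-m}.$$
Put $f=\sup_mf_m$. At almost every point only finitely many $f_m$ are nonzero, so $\int\Phi(f)\,d\mu\le1$. As in (a), \eqref{div} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
The first assertion is contained in Lemma \ref{llogl}. If $\alpha<1/2$, Lemma \ref{weak} shows that the functions for which $A_Nf$ converges almost everywhere form a closed subset of $L^1(\mu)$. This subset contains $L\log L$, which is dense.
\end{proof}

\section{Definition of the planted set and some estimates}\label{planted}

We begin with a standard moment bound.

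\begin{lemma}\label{moment}
Let $p\ge1$ be an integer, and let $Z_1,\dots,Z_n$ be $2p$-wise independent complex random variables with $\E Z_l=0$ and $|Z_l|\le1$. If $v\ge1$ and $\sum\E|Z_l|^2\le v$, then $\E|\sum Z_l|^{2p}\le C_pv^p$.
\end{lemma}

\begin{proof}
Expand the power. A term in which some index occurs exactly once has expectation zero. The remaining terms have $u\le p$ distinct indices, and those with a given $u$ contribute $O_p(v^u)$.
\end{proof}

From here to the end of Section \ref{part2} we keep the assumptions and the notation of Lemma \ref{block}. The letter $C$ denotes constants which depend only on $k$ and $\alpha$, and which may change from line to line.

Divide $J$ into the intervals $J_i=(2^{i-1}L,2^iL]\cap\Z$, $i=1,\dots,r$, and write $i(n)=i$ for $n\in J_i$. Divide $\T^D$ into $q$ half-open cubes of side $1/Q$, and arrange them in $q/r$ groups of $r$ cubes. In each group, independently, assign the colours $1,\dots,r$ to the cubes by a uniformly random bijection. Let $\Lambda_i$ be the union of the cubes of colour $i$. Its measure is exactly $1/r$.

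Let
$$K(y)=\prod_{l=1}^D\frac1Q\Big(\frac{\sin\pi Qy_l}{\sin\pi y_l}\Big)^2$$
be the Fej\'er kernel, and put $\lambda_i=\one_{\Lambda_i}*K$. Then $0\le\lambda_i\le1$, $\widehat\lambda_i(0)=1/r$, and $\widehat\lambda_i(\xi)=0$ unless $|\xi|_\infty<Q$. We have $K(y)\ge(4Q/\pi^2)^D$ for $|y|_\infty\le1/(2Q)$. The part of a cube within this distance of any one of its points has measure at least $(2Q)^{-D}$. Hence
\begin{equation}\label{lower}
\lambda_i\ge(2/\pi^2)^D\ge5^{-D}\quad\text{on }\Lambda_i.
\end{equation}
For $\xi\ne0$, the coefficient $\widehat{\one}_{\Lambda_i}(\xi)$ is a sum of $q/r$ independent terms of modulus at most $1/q$, one for each group. Its expectation is zero, since $\E\one_{\Lambda_i}$ is constant. Centre these terms, multiply them by $q/2$ and apply Lemma \ref{moment} with $v=q$. As $|\widehat K|\le1$, we get
\begin{equation}\label{coeff}
\big(\E|\widehat\lambda_i(\xi)|^{2k}\big)^{1/(2k)}\le Cq^{-1/2}\qquad(\xi\ne0).
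\end{equation}

Choose $\theta,\beta\in\T^D$ uniformly, independently of each other and of the colouring. Given all these, let $Y_n\in\{0,1\}$, $n\in J$, be independent, with $Y_n=1$ having probability
$$\lambda_{i(n)}(n\theta+\beta).$$
Finally, independently of everything else, let $R\subset J$ contain each $n$ independently with probability $r\sigma_n$. This is possible since $r\le L^\alpha$. The \emph{planted set} is
$$S^*=\{n\in R:Y_n=1\}.$$

Put $\chi(y)=(ry-1)/\sqrt{r-1}$ for $y\in\{0,1\}$. This function has mean zero and variance one when $y=1$ has probability $1/r$. The correlations we have to control are
$$c(B)=\E\prod_{n\in B}\chi(Y_n),\qquad B\subset J.$$
They are governed by linear relations with small coefficients. For $\mathbf n\in\Z^j$ let
$$\rho(\mathbf n)=\#\{\mathbf a\in\Z^j:0<|\mathbf a|_\infty<Q,\ \mathbf a\cdot\mathbf n=0\}.$$
The next lemma is the reason for taking $D$ large. Its proof is a simple form of the count of integer matrices of given rank, for which see Katznelson \cite{Ka}.

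\begin{lemma}\label{count}
For $2\le j\le k$,
$$\sum_{\mathbf n\in\{1,\dots,M\}^j}\rho(\mathbf n)^{2D}\le CM^j\sum_{d=1}^{j-1}\Big(\frac{q^2}M\Big)^d.$$
\end{lemma}

\begin{proof}
The left side counts tuples $(\mathbf n,\mathbf a_1,\dots,\mathbf a_{2D})$ with $0<|\mathbf a_l|_\infty<Q$ and $\mathbf a_l\cdot\mathbf n=0$. Group them by the subspace $V\subset\R^j$ spanned by the $\mathbf a_l$. Its dimension $d$ satisfies $1\le d\le j-1$. A point of $V^\perp$ is determined by a suitable set of $j-d$ coordinates, so for given $V$ there are at most $M^{j-d}$ choices of $\mathbf n$.

Let $H(V)$ be the covolume in $V$ of the lattice $V\cap\Z^j$. This lattice contains $d$ independent vectors of length at most $\sqrt j\,Q$, so every point of $V$ is within $j^{3/2}Q$ of it. The Voronoi cells of the lattice points $\mathbf a$ with $|\mathbf a|_\infty<Q$ therefore lie in a ball of radius $CQ$ in $V$. They have disjoint interiors and volume $H(V)$, so there are at most $CQ^d/H(V)$ such points. Thus $V$ contributes at most
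$$CM^{j-d}Q^{2Dd}H(V)^{-2D}=CM^j(q^2/M)^dH(V)^{-2D}.$$
The exterior product of a basis of $V\cap\Z^j$ is a nonzero vector in $\Z^{\binom jd}$ which has length $H(V)$ and determines $V$. Since $2D>\binom jd$, the sum of $H(V)^{-2D}$ over all rational subspaces of dimension $d$ is finite.
\end{proof}

\begin{lemma}\label{corr}
Define $\eta_R\ge0$ by
$$\eta_R^2=\sum_{B\subset R,\ 1\le\#B\le k}c(B)^2.$$
If $k=2$, then $\eta_R=0$. If $k\ge3$, then $\E\eta_R^2\le C8^{kr}q^2/L$.
\end{lemma}

\begin{proof}
Let $B=\{n_1,\dots,n_j\}$ have $j\le k$ elements, and put $\mathbf n=(n_1,\dots,n_j)$. Expand each $\lambda_i-1/r$ in its finite Fourier series and integrate over $\theta$ and $\beta$. This gives
\begin{equation}\label{expand}
c(B)=\Big(\frac r{\sqrt{r-1}}\Big)^j\sum_{\xi_1,\dots,\xi_j}\E\prod_{l=1}^j\widehat\lambda_{i(n_l)}(\xi_l),
\end{equation}
where the sum is over $\xi_l\in\Z^D$ satisfying
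$$0<|\xi_l|_\infty<Q,\qquad\sum_l\xi_l=0,\qquad\sum_ln_l\xi_l=0.$$
For $j\le2$ there are no such tuples, so $c(B)=0$. This settles the case $k=2$.

In general, form the $D\times j$ matrix with columns $\xi_l$. Each row is zero or is one of the vectors counted by $\rho(\mathbf n)$, and not all rows are zero. So \eqref{expand} has at most $(\rho(\mathbf n)+1)^D-1\le2^D\rho(\mathbf n)^D$ terms. By \eqref{coeff} and H\"older's inequality, each expectation in it has modulus at most $Cq^{-j/2}$. Hence
$$c(B)^2\le C(r/q)^j\rho(\mathbf n)^{2D}.$$
Also $\PP(B\subset R)\le(rL^{-\alpha})^j$. For $k\ge3$ we have assumed $\alpha\ge1/2$, so $q^2\le L\le M$, and the sum over $d$ in Lemma \ref{count} is at most $kq^2/L$. Therefore
$$\E\eta_R^2\le C\,\frac{q^2}L\sum_{j=3}^k\Big(\frac{r^2L^{-\alpha}M}q\Big)^j.$$
By \eqref{param}, $L^{-\alpha}M=2^rL^{1-\alpha}\le2^{r+1}q$. Since $r^22^r\le8^r$, the lemma follows.
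\end{proof}

\section{Polynomials on $\{0,1\}^R$}\label{poly}

In this section $R$ is a fixed finite set and $\pi$ is the product measure on $\{0,1\}^R$ under which each coordinate equals $1$ with probability $1/r$. The functions $\chi_B(y)=\prod_{n\in B}\chi(y_n)$, $B\subset R$, form an orthonormal basis of $L^2(\pi)$. Those with $\#B\le k$ span the polynomials of degree at most $k$.

The passage from approximate to exact $k$-wise independence was studied by Alon, Goldreich and Mansour \cite{AGM}. We combine duality with hypercontractivity, as O'Donnell and Zhao \cite{OZ} did for the uniform measure.

\begin{lemma}\label{correct}
Let $\nu$ be a probability measure on $\{0,1\}^R$ and put
$$\kappa=(9r)^{k/2}\Big(\sum_{1\le\#B\le k}\Big(\int\chi_B\,d\nu\Big)^2\Big)^{1/2}.$$
There is a probability measure $\tau\ge\nu/(1+\kappa)$ such that $\int P\,d\tau=\int P\,d\pi$ for all polynomials $P$ of degree at most $k$.
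\end{lemma}

\begin{proof}
All norms and expectations in this proof refer to $\pi$, and all polynomials are real. We first check the following form of Bonami's inequality \cite{Bon}: if $\deg P\le d$, then
\begin{equation}\label{bonami}
\|P\|_4^2\le(3\sqrt r)^d\|P\|_2^2.
\end{equation}
This is clear for constants, and we use induction on the number of variables. Write $P=P_0+\chi(y_n)P_1$, where $P_0$ and $P_1$ do not involve $y_n$ and have degrees at most $d$ and $d-1$. Since $|\chi|\le\sqrt r$, we have $|\E\chi^3|\le\sqrt r$ and $\E\chi^4\le r$. Using $4\sqrt r\,|P_0P_1^3|\le2P_0^2P_1^2+2rP_1^4$ and $6\sqrt r\ge8$, we obtain
$$\E P^4\le\E P_0^4+8\,\E P_0^2P_1^2+3r\,\E P_1^4\le\big(\|P_0\|_4^2+3\sqrt r\,\|P_1\|_4^2\big)^2.$$
The induction hypothesis and $\|P\|_2^2=\|P_0\|_2^2+\|P_1\|_2^2$ give \eqref{bonami}.

By H\"older's inequality, $\|P\|_2^2\le\|P\|_1^{2/3}\|P\|_4^{4/3}$. With \eqref{bonami} this yields $\|P\|_2\le(9r)^{k/2}\|P\|_1$ when $\deg P\le k$. Expanding such a $P$ in the basis $\chi_B$ and using the Cauchy--Schwarz inequality, we find
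$$\Big|\int P\,d\nu-\int P\,d\pi\Big|\le\kappa\|P\|_1.$$
By the Hahn--Banach theorem there is a real function $u$ with $|u|\le\kappa$ such that $\int P\,d\nu-\int P\,d\pi=\int Pu\,d\pi$ for all these $P$. Set
$$\tau=\frac{\nu+(\kappa-u)\pi}{1+\kappa}.$$
Then $\tau\ge\nu/(1+\kappa)$ and $\int P\,d\tau=\int P\,d\pi$. The choice $P=1$ shows that $\tau$ has total mass one.
\end{proof}

\section{Part 1 of the proof of Lemma \ref{block}}\label{part1}

Here we define the selectors and compare their distribution with that of the planted set.

For $R\subset J$ let $\nu_R$ be the distribution of $(Y_n)_{n\in R}$. Since $\int\chi_B\,d\nu_R=c(B)$, Lemma \ref{correct} applies to $\nu_R$ with $\kappa_R=(9r)^{k/2}\eta_R$. Denote the resulting measure by $\tau_R$.

Choose $R$ at random as in Section \ref{planted}. Given $R$, choose $(X_n)_{n\in R}$ according to $\tau_R$, and put $X_n=0$ for $n\in J\setminus R$. If $B\subset J$ and $\#B\le k$, then
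$$\E\prod_{n\in B}X_n=\PP(B\subset R)\,r^{-\#B}=\prod_{n\in B}\sigma_n.$$
These moments determine the joint distribution of any $k$ of the variables. Thus $(X_n)_{n\in J}$ are $k$-wise independent selectors.

Since $9r\le8^r$, Lemma \ref{corr} gives $\E\kappa_R^2\le C\Delta^2$. With a suitable $C$ we therefore have $\PP(\kappa_R>C\Delta)\le1/4$. Identify points of $\{0,1\}^R$ with subsets of $R$. Then $\nu_R$ is the conditional distribution of $S^*$ given $R$. So for any family $\cB$ of subsets of $J$,
\begin{equation}\label{compare}
\PP(S\cap J\in\cB)=\E\,\tau_R(\cB)\ge\E\,\frac{\nu_R(\cB)}{1+\kappa_R}\ge\frac{\PP(S^*\in\cB)-1/4}{1+C\Delta}.
\end{equation}
It remains to find a family $\cB$ with $\PP(S^*\in\cB)\ge3/4$ for which \eqref{large} holds.

\section{Part 2 of the proof of Lemma \ref{block}}\label{part2}

Let $U$ be the image of $[-1/Q,1/Q]^D$ in $\T^D$. Its measure is at most $2^D/q$. Let $\cB$ consist of those $B\subset J$ for which there are $\theta\in\T^D$ and a measurable set $F\subset\T^D$, of measure at least $1-32\cdot5^D/r$, such that
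\begin{equation}\label{torus}
\max_{N\le M}\frac1{W_N}\sum_{n\in B,\ n\le N}\one_U(y+n\theta)\ge\frac{1-\alpha}{4\cdot5^D}\cdot\frac rq\qquad\text{for all }y\in F.
\end{equation}

We show that $\PP(S^*\in\cB)\ge3/4$, even conditionally on the colouring. Fix the colouring. For a cube $\Pi$ of colour $i$ put
$$Z_\Pi=\#\{n\in S^*\cap J_i:n\theta+\beta\in\Pi\}.$$
The points $n\theta+\beta$ are uniformly distributed and pairwise independent. The other random choices are made independently for different $n$. Hence $Z_\Pi$ is a sum of pairwise independent indicators, and its variance is at most its mean. We have $\sum_{n\in J_i}\sigma_n\ge(2^iL)^{1-\alpha}/2$. So \eqref{lower} and \eqref{param} give
\begin{equation}\label{mean}
\E Z_\Pi=r\sum_{n\in J_i}\sigma_n\int_\Pi\lambda_i\ge\frac{r(2^iL)^{1-\alpha}}{2\cdot5^Dq}\ge\frac r{2\cdot5^D}.
\end{equation}
Call $\Pi$ \emph{rich} if $Z_\Pi\ge\E Z_\Pi/2$. By Chebyshev's inequality, a given cube fails to be rich with probability at most $8\cdot5^D/r$. By Markov's inequality, with probability at least $3/4$ the proportion of cubes which are not rich is at most $32\cdot5^D/r$.

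Suppose that this happens, and let $F$ be the set of $y$ for which $\beta-y$ lies in a rich cube. Then $F$ has the required measure. Take $y\in F$, and let the cube $\Pi$ containing $\beta-y$ have colour $i$. Every $n$ counted by $Z_\Pi$ satisfies
$$y+n\theta=(n\theta+\beta)-(\beta-y)\in\Pi-\Pi\subset U.$$
For $N=2^iL$ we have $W_N\le N^{1-\alpha}/(1-\alpha)$, so the first inequality in \eqref{mean} yields \eqref{torus} with $B=S^*$. Thus $\PP(S^*\in\cB)\ge3/4$, and \eqref{compare} proves \eqref{success}.

Now suppose that $S\cap J\in\cB$, with $\theta$ and $F$ as in \eqref{torus}, and let $(\Omega,\Sigma,\mu,T)$ be aperiodic. By Rokhlin's lemma there is a set $\Omega_0$ such that the sets $T^h\Omega_0$, $0\le h<rM$, are disjoint and have total measure at least $1-1/r$. The measure $\mu$ has no atoms, so some measurable map $\phi:\Omega_0\to\T^D$ carries the normalized measure on $\Omega_0$ to Lebesgue measure. Extend it to the tower by $\phi(T^hx)=\phi(x)+h\theta$ for $x\in\Omega_0$. Then $\phi$ is uniformly distributed on each level.

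Put $E=\phi^{-1}(U)$, so that $\mu(E)\le2^D/q$. Suppose that $x$ belongs to one of the lowest $(r-1)M$ levels and $\phi(x)\in F$. The set of such points has measure at least $1-C/r$. For $1\le n\le M$ we have $\one_E(T^nx)=\one_U(\phi(x)+n\theta)$. Elements of $S$ outside $J$ can only increase $A_N\one_E(x)$, so \eqref{torus} gives $A^*\one_E(x)\ge r/(Cq)$. This proves \eqref{large} and completes the proof of Lemma \ref{block}. \qed

\section{The proofs of Lemmas \ref{llogl} and \ref{weak}}\label{positive}

In this section, constants in almost sure statements may depend on the outcome of the selectors. We write $X_n'=X_n-\sigma_n$.

\begin{proof}[Proof of Lemma \ref{llogl}]
Choose an integer $p$ with $2p\varepsilon(1-\alpha)>3$ and let $k=2p$. The trigonometric polynomial $\sum_{n\le N}X_n'e(nt)$ has derivative at most $2\pi N^2$ in modulus. So it suffices to bound it at the $N^2$ multiples of $N^{-2}$. By Lemma \ref{moment}, the probability that its modulus exceeds $W_N^{1/2+\varepsilon}$ at one of these points is at most $C_pN^2W_N^{-2p\varepsilon}$. This is summable in $N$, and \eqref{fourier} follows.

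Assume now \eqref{fourier} with $\varepsilon=1/4$, and put $\overline A_Nf=W_N^{-1}\sum_{n\le N}\sigma_nf\circ T^n$. The spectral theorem, and \eqref{fourier} at $t=0$, give
$$\|(A_N-\overline A_N)g\|_2\le CW_N^{-1/4}\|g\|_2,\qquad\|(A_N-\overline A_N)g\|_1\le C\|g\|_1.$$
Let $f\ge0$ belong to $L\log L$. By Birkhoff's theorem and summation by parts, $\overline A_Nf$ converges almost everywhere to an integrable function $\overline f$.

Fix $a>1$ and put $N_j=\lceil a^j\rceil$ and $t_j=W_{N_j}^{1/4}$. The numbers $t_j$ grow geometrically. Write $f=g_j+h_j$ with $g_j=f\one_{\{f\le t_j\}}$. Then
\begin{align*}
\sum_j\|(A_{N_j}-\overline A_{N_j})g_j\|_2^2&\le C\sum_jt_j^{-1}\|f\|_1<\infty,\\
\sum_j\|(A_{N_j}-\overline A_{N_j})h_j\|_1&\le C\int f\cdot\#\{j:t_j<f\}\,d\mu<\infty.
\end{align*}
Hence $A_{N_j}f\to\overline f$ almost everywhere. Since $W_NA_Nf$ is nondecreasing in $N$ and $W_{N_{j+1}}/W_{N_j}\to a^{1-\alpha}$, almost everywhere all limit points of $A_Nf$ lie between $a^{\alpha-1}\overline f$ and $a^{1-\alpha}\overline f$. Let $a$ decrease to $1$ along a sequence.
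\end{proof}

The last proof follows the autocorrelation method of Urban and Zienkiewicz \cite{UZ} and LaVictoire \cite{LV}. Values of the function which exceed the number of terms are removed through an exceptional set, as in \cite{Bu}.

\begin{proof}[Proof of Lemma \ref{weak}]
Choose an integer $p$ with $p(1-2\alpha)>2$ and let $k=4p$. For $j\ge0$ put
$$I_j=[2^j,2^{j+1})\cap\Z,\qquad w_j=2^{j(1-\alpha)},\qquad v_j=2^{j(1-2\alpha)},$$
$$\Gamma_j(h)=\sum_{n:\ n,\,n+h\in I_j}X_n'X_{n+h}'.$$
For $0<h<2^j$, split this sum according to the parity of $\lfloor n/h\rfloor$. Within each part the pairs $\{n,n+h\}$ are disjoint. Its terms are therefore centred and $2p$-wise independent, and their variances add up to at most $v_j$. By Lemma \ref{moment},
$$\PP\Big(\max_{h\ne0}|\Gamma_j(h)|>v_j^{3/4}\Big)\le C2^jv_j^{-p/2},$$
which is summable in $j$. Together with the strong law, this shows that almost surely, for all $j$,
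\begin{equation}\label{auto}
\#(S\cap I_j)\le Cw_j,\qquad\Gamma_j(0)\le Cw_j,\qquad\max_{h\ne0}|\Gamma_j(h)|\le Cv_j^{3/4}.
\end{equation}

Assume \eqref{auto}. For a nonnegative $g\in\ell^1(\Z)$ set
$$B_jg(x)=\frac1{w_j}\sum_{n\in I_j}X_ng(x+n),\qquad B_j'g(x)=\frac1{w_j}\sum_{n\in I_j}X_n'g(x+n).$$
For the shift on $\Z$ we have $A^*g\le C\sup_jB_jg$. By homogeneity and Calder\'on's transference principle \cite{Ca}, it is enough to prove
\begin{equation}\label{goal}
\#\{x:\sup_jB_jg(x)>3\}\le C\|g\|_1.
\end{equation}

Let $G_1$ be the set of $x$ such that $\sum_{n=1}^Ng(x+n)>N$ for some $N$. The Hardy--Littlewood inequality gives $\#G_1\le C\|g\|_1$. Let $G_2$ be the set of $x$ such that $g(x+n)>w_j$ for some $j$ and some $n\in S\cap I_j$. By \eqref{auto},
$$\#G_2\le C\sum_jw_j\,\#\{z:g(z)>w_j\}\le C\|g\|_1.$$
Define $g_j(z)=g(z)$ if
\begin{equation}\label{trunc}
g(z)\le w_j\quad\text{and}\quad\sum_{|h|<2^j}g(z+h)\le2^{j+2},
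\end{equation}
and $g_j(z)=0$ otherwise. If $x\notin G_1\cup G_2$ and $n\in S\cap I_j$, then $z=x+n$ satisfies \eqref{trunc}. Since $\sigma_n/w_j\le2^{-j}$ on $I_j$, for such $x$ we obtain
\begin{equation}\label{reduce}
B_jg(x)=B_jg_j(x)\le2+|B_j'g_j(x)|.
\end{equation}
On the other hand, \eqref{auto}, \eqref{trunc} and the identity $w_j^2=2^jv_j$ give
\begin{align*}
\|B_j'g_j\|_2^2&=w_j^{-2}\sum_{|h|<2^j}\Gamma_j(h)\sum_zg_j(z)g_j(z+h)\\
&\le Cw_j^{-1}\|g_j\|_2^2+Cv_j^{-1/4}\|g\|_1.
\end{align*}
Both $w_j$ and $v_j$ grow geometrically, so
$$\sum_j\|B_j'g_j\|_2^2\le C\sum_zg(z)^2\sum_{j:\,w_j\ge g(z)}w_j^{-1}+C\|g\|_1\le C\|g\|_1.$$
Chebyshev's inequality, \eqref{reduce} and the bounds for $G_1$ and $G_2$ now prove \eqref{goal}.
\end{proof}

\end{document}
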